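\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\trel}{T_{\rm rel}}

\begin{document}
\title[Sharp relaxation times]{Sharp relaxation times for the Fredrickson--Andersen and Gravner--Griffeath kinetically constrained models}
\author{Claude}
\date{Autonomous unpublished manuscript}

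\begin{abstract}
We compare the time scales of a kinetically constrained model on $\Z^d$ with the critical length $L_c$ of the associated bootstrap percolation, as the density of infected sites tends to zero. For the Fredrickson--Andersen models FA-2f and FA-3f in every dimension, and for the Gravner--Griffeath model, we prove that the relaxation time and the mean infection time both equal $L_c^{d+o(1)}$. Among these statements, only the one on the infection time of FA-2f was known. For FA-$k$f with any $3\le k\le d$ we prove that both time scales have the same sharp threshold constant as $L_c$. The main tools are an infinite-volume Poincar\'e inequality whose constant is essentially the inverse probability of a critical droplet, and a proof that three-neighbour critical droplets can be grown one layer at a time at no extra leading cost.
\end{abstract}
\maketitle

\section{Introduction}
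A bootstrap percolation model on $\Z^d$ is given by a finite family $\mathcal U$ of finite subsets of $\Z^d\setminus\{0\}$. Starting from a set $A$ of infected sites, at each step one infects every $x$ such that $x+U$ is infected for some $U\in\mathcal U$. The set of eventually infected sites is the \emph{closure} $[A]$. Let each site belong to $A$ independently with probability $q$. Two basic scales are the median $T_c$ of the time at which the origin is infected, and the \emph{critical length} $L_c=L_c(q)$, the smallest side of a torus that is entirely infected with probability at least $1/2$.

In the associated \emph{kinetically constrained model} (KCM), each site $x$ is resampled at rate one, becoming infected with probability $q$ and healthy otherwise. The update is allowed only if some $x+U$ is infected, and we write $c_x$ for the indicator of this constraint. The process is reversible for the product measure $\mu$ of density $q$. Its Dirichlet form is $\cD(f)=\sum_x\mu(c_x\var_xf)$. The \emph{relaxation time} $\trel$ is the best constant in the inequality $\var f\le\trel\cD(f)$ for local $f$. The \emph{infection time} $\tau_0$ is the first time at which the origin is infected in the stationary process.

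We consider the models treated by Martinelli and Toninelli \cite{MT}. In FA-$k$f, $2\le k\le d$, the constraint asks for $k$ infected nearest neighbours. In the Gravner--Griffeath model (GG), $d=2$ and the constraint at $x$ asks for three infected sites among the \emph{neighbours} $x\pm e_1$, $x\pm2e_1$, $x\pm e_2$. The main theorem of \cite{MT} states that, as $q\to0$,
\begin{align*}
\trel&\le L_c^{(\log 1/q)^{O(1)}}&&\text{for FA-2f and GG},\\
\trel&\le\exp_{(k-1)}\bigl(c\,q^{-1/(d-k+1)}\bigr)&&\text{for FA-$k$f, }k\ge3.
\end{align*}
Here $\exp_{(r)}$ is the $r$-fold exponential, and $c$ is larger than the constant $\lambda(d,k)$ that governs $L_c$.

Two advances followed. The universality programme for critical two-dimensional KCM, completed by Hartarsky \cite{Ha}, determines $\log\E_\mu(\tau_0)$ up to a constant factor. For GG this is $\Theta(q^{-1}\log^2(1/q))$. For FA-2f, Hartarsky, Martinelli and Toninelli \cite{HMT} proved the sharp result $\E_\mu(\tau_0)=L_c^{d+o(1)}$. Their theorem concerns $\tau_0$ and does not bound $\trel$ from above. They expected $\lambda(d,k)$ to be the correct constant for $k\ge3$, and left this open \cite[Section 1.3.1]{HMT}.

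\subsection{Main results and plan of the paper}
Our main result, Theorem \ref{thm:main}, gives
\begin{equation}\label{eq:goal}
\trel=L_c^{d+o(1)},\qquad \E_\mu(\tau_0)=L_c^{d+o(1)}
\end{equation}
for FA-2f, FA-3f and GG. It also shows that $c=\lambda(d,k)+o(1)$ is correct for all $3\le k\le d$. For FA-3f, \eqref{eq:goal} is much stronger than the latter statement, since the sharp threshold determines $\log L_c$ only up to a power $1+o(1)$. We expect \eqref{eq:goal} for $k\ge4$ too, but we do not prove it.

Section \ref{sec:tools} contains some inequalities for product measures. In Section \ref{sec:general} we prove a general bound, Theorem \ref{thm:general}: up to a small correction, $\trel$ is at most the inverse probability that a box grows along a prescribed sequence of shapes. Our droplets are a variant of the mobile droplets of \cite{HMT,Ha}. To pass to infinite volume we combine the martingale decomposition of \cite{MT} with a flow of small energy. Section \ref{sec:main} states the main theorem and Section \ref{sec:proof} proves it. For FA-3f we need a new bootstrap percolation estimate. It uses the hierarchies of Holroyd \cite{Ho}, the slicing of Cerf and Cirillo \cite{CC}, and a growth cost defined by subadditivity, as in \cite{DH}.

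\section{Some inequalities for product measures}\label{sec:tools}
\subsection{Notation}
The model is always FA-$k$f or GG, and $q$ is small. The constants $C,c>0$ depend only on $d$ unless stated otherwise, and may change from line to line. We identify a configuration $\omega$ with its infected set $A$, so $\omega\cup Z$ is $\omega$ with $Z$ infected. An event is \emph{increasing} if it is preserved by adding infections. We write $\mu_Z$ for the average over the spins in $Z$, and $\|\cdot\|$ for the norm of $L^2(\mu)$.

For a finite set $\Lambda$, the form $\cD_\Lambda$ only involves flips in $\Lambda$, and its constraints treat the outside of $\Lambda$ as healthy. Closures \emph{inside} $\Lambda$ are defined with the same convention. Sometimes part of the outside, called a \emph{wall}, is treated as infected instead. We then write $\cD^w_\Lambda$. A \emph{legal path} is a sequence of single flips, each satisfying its constraint. Two configurations that agree off $\Lambda$ and have the same closure inside $\Lambda$ are joined by a legal path in $\Lambda$, which passes through that closure.

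\subsection{Martingale increments}
Let $\prec$ be a translation invariant total order on $\Z^d$. Set
\[\Delta_xf=\mu(f\mid\omega_y,\ y\preceq x)-\mu(f\mid\omega_y,\ y\prec x),\]
so that $\var f=\sum_x\|\Delta_xf\|^2$ for local $f$. We write $\varphi_x$ for the translate by $x$ of a function $\varphi$.

\begin{lemma}\label{lem:bessel}
Let $\varphi$ depend only on a finite set $Z\succ0$, and let $f$ be local.
\begin{enumerate}[(i)]
\item $\sum_x\|\Delta_x(\varphi_xf)\|^2\le(|Z|+1)\|\varphi\|^2\var f$.
\item Let $r$ have mean zero and depend only on a finite set $Z'$. Summing over the pairs $(x,w)$ such that $w+Z'\succ x$ and $(w+Z')\cap(x+Z)=\emptyset$,
\[\sum_{x,w}\|\Delta_x(\varphi_xr_wf)\|^2\le(|Z|+|Z'|+1)^3\|\varphi\|^2\|r\|^2\var f.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f=\sum_Jf_J$, where $f_J$ is a multiple of $\prod_{y\in J}(\omega_y-\mu(\omega_y))$. These functions are orthogonal. We have $\Delta_x(\varphi_xf_J)=0$ unless $x=\max(J\setminus(x+Z))$. Let $f^x$ be the sum of the $f_J$ satisfying this condition. By Cauchy--Schwarz,
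\[\|\Delta_x(\varphi_xf)\|\le\|\mu_{x+Z}(\varphi_xf^x)\|\le\|\varphi\|\,\|f^x\|.\]
A given $J$ contributes only if $x$ is one of its $|Z|+1$ largest elements. This proves (i).

In (ii), $J$ contributes only if it meets $w+Z'$ and $x$ is its largest element outside $(x+Z)\cup(w+Z')$. Put $n=|Z|+|Z'|+1$. Then $x$ is among the $n$ largest elements of $J$, and $w+Z'$ contains one of them. There are at most $n^3$ such pairs.
\end{proof}

\subsection{Local Poincar\'e inequalities}
For an event $E$ and a function $f$ depending only on $\Lambda$, put
\[\cV(E,f)=\min_{a\in\mathbb R}\mu\bigl(\one_E(f-a)^2\bigr).\]
We say that $E$ has \emph{cost} $\gamma\ge1$ in $\Lambda$ if $\cV(E,f)\le\gamma\cD_\Lambda(f)$ for all such $f$. We apply this to general $f$ by conditioning on the spins outside $\Lambda$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(a)]
\item If $E,E'$ have cost $\gamma$ and $\mu(E\cap E')\ge\kappa\max(\mu(E),\mu(E'))$, then $E\cup E'$ has cost $12\gamma/\kappa$.
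\item Suppose that for each $\omega\in E$ a legal path in $\Lambda$ joins $\Psi_1(\omega)$ to $\Psi_2(\omega)$ and stays within Hamming distance $r\ge1$ of $\omega$. Then
\[\mu\bigl(\one_E(f\circ\Psi_1-f\circ\Psi_2)^2\bigr)\le(|\Lambda|/q)^{Cr}\cD_\Lambda(f).\]
The same holds in the presence of a wall.
\item Let $D$ be an increasing event of cost $\gamma$ in a box $\Lambda$. Let $S$ be a box adjacent to a face of $\Lambda$, and let $c^w_x$ be the constraints in $S$ with wall $\Lambda$. Then
\[\sum_{x\in S}\mu(\one_Dc^w_x\var_xf)\le Cq^{-2}|S|\gamma\,\cD_{\Lambda\cup S}(f).\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The optimal constants $a,a'$ satisfy $\mu(E\cap E')(a-a')^2\le2\cV(E,f)+2\cV(E',f)$. Use $a$ as the constant for $E\cup E'$.

(b) After erasing loops, each path has length at most $(|\Lambda|+1)^r$. A configuration $\xi$ lies on the paths of at most $(|\Lambda|+1)^r$ configurations $\omega$, each with $\mu(\omega)\le q^{-r}\mu(\xi)$. Apply Cauchy--Schwarz along the paths.

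(c) Fix $x\in S$. Let $N$ be the event that the neighbours of $x$ in $\Lambda$, of which there are at most two, are infected. By the Harris inequality, $\mu(N\mid D)\ge q^2$. Hence any function $u$ of $\omega_\Lambda$ satisfies
\[\mu_\Lambda(\one_Du^2)\le Cq^{-2}\bigl(\cV(D,u)+\mu_\Lambda(\one_Nu^2)\bigr).\]
Take for $u$ the gradient of $f$ at $x$. Multiply by $q(1-q)c^w_x$ and average over the other spins. The first term gives at most $2\gamma\cD_\Lambda(f)$. On $N$, the constraint $c_x^w$ is the constraint in $\Lambda\cup S$. Now sum over $x$.
\end{proof}

\section{A general bound on the relaxation time}\label{sec:general}
\subsection{Cells, slabs and the general bound}
Tile $\Z^d$ by translates of $\prod_i[0,T_i)$, called \emph{cells}, with $T_1\ge2$ for GG. In this section all boxes are unions of cells. Fix a non-empty increasing event on a cell, invariant under the reflections of the coordinates. A cell is \emph{good} if this event occurs in it.

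A \emph{slab} $S$ is a box that is one cell thick in a given direction $\pm e_i$. The other axes are \emph{lateral}. Its layers are numbered $1,\dots,T_i$ in the given direction. Its wall consists of the two layers behind it, and $S^+$ is the next slab. We write $Q(z)$ for the first $z$ layers of $Q$. We assume the following spreading property.
\begin{itemize}
\item[(S)] Let $Q,Q'$ be adjacent cells of a slab, with $Q'$ good. If the wall and $Q(z)$ are infected, then the closure inside $Q\cup Q'$ contains $Q'(z)$.
\end{itemize}

\begin{definition}
Let $\tilde S$ be $S$ or $S\cup S^+$. A \emph{window} is a sub-box of $\tilde S$ of full thickness, with at most two cells along each lateral axis. Layer $z$ of $S$ is \emph{primed in $\tilde S$} if there is a window $W$ such that, when the wall and $W(z-1)$ are infected, the closure inside $W$ contains $W(z)$.

Suppose that all cells of $S$ are good. Then $S$ is \emph{passable} if all its layers are primed in $S$, and \emph{open} if they are all primed in $S\cup S^+$. A box is \emph{free} if its $2d$ adjacent slabs, directed away from it, are open.
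\end{definition}
These events are increasing. A slab of good cells is passable if it contains a fully infected cell or a passable sub-slab. A slab is \emph{trimmed} by deleting the first or the last row of cells along each lateral axis. There are $2^{d-1}$ trimmings.

\begin{theorem}\label{thm:general}
Let $\Lambda^0\subset\dots\subset\Lambda^N=\Lambda$ be boxes with at least two cells in every direction. Suppose that $\Lambda^n$ is obtained by attaching $t_n\ge1$ slabs to one face of $\Lambda^{n-1}$. Let $p_n$ be the probability that such a slab, once trimmed, is passable. Put
\[\rho=\prod_{n=1}^Np_n^{t_n},\qquad v=|\Lambda^0|,\qquad b=\lceil|\Lambda|/q\rceil.\]
If $\Lambda$ is free with probability at least $1-b^{-6d}$, then
\[\trel\le b^{Cv(N+1)^2}\rho^{-1}.\]
Moreover, $\Lambda\subset[A\cap\Lambda]$ with probability at least $q^v\rho/2$.
\end{theorem}
The rest of this section proves the theorem. By the hypothesis, any $2|\Lambda|$ cells are all good with probability at least $1/2$.

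\begin{lemma}\label{lem:slab}
Let $Q$ be a cell of a slab $S$ with infected wall. If $S$ is passable (resp.\ open), then a legal path in $S$ (resp.\ $S\cup S^+$) joins $\omega$ to $\omega\cup Q$ within Hamming distance $v$ of $\omega$. The event that $S$ is passable has cost $(|S|/q)^{Cv}$ with respect to $\cD^w_S$.
\end{lemma}
\begin{proof}
For adjacent good cells $Q',Q''$, property (S) shows that $\omega\cup Q'(z)$ and $\omega\cup Q''(z)$ have the same closure inside $Q'\cup Q''$. So we may move $Q'(z)$ to any cell of $S$. If $W$ primes layer $z$ and $Q'\subset W$, then $\omega\cup Q'(z-1)$ and $\omega\cup Q'(z)$ have the same closure inside $W$. Alternating these moves gives the path.

Fix a cell $Q_0$ and put $f^*(\omega)=f(\omega\cup Q_0)$. Let $H$ be the event that $S$ is passable, and $G\supset H$ the event that its cells are good. Then
\[\cV(H,f)\le2\mu\bigl(\one_H(f-f^*)^2\bigr)+2\cV(G,f^*).\]
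Since $\mu(\cdot\mid G)$ is a product over cells, the Efron--Stein inequality gives
\[\cV(G,f^*)\le\sum_Q\mu\bigl(\one_G(f(\omega\cup Q_0)-f(\omega\cup Q))^2\bigr).\]
Lemma \ref{lem:local}(b) bounds all these terms.
\end{proof}

\subsection{Droplets}
We define increasing events $D_n$ on the translates of $\Lambda^n$. The event $D_0$ says that $\Lambda^0$ is fully infected. For $n\ge1$ there are $t_n+1$ ways to place a translate of $\Lambda^{n-1}$ in $\Lambda^n$. Each leaves $t_n$ slabs, which we direct away from the translate. For a placement $j$ and a trimming $\sigma$, let $E_{j,\sigma}$ be the following event: $D_{n-1}$ occurs in the translate, the cells of the $t_n$ slabs are good, and each of these slabs is passable after the trimming $\sigma$. Set $D_n=\bigcup_{j,\sigma}E_{j,\sigma}$.

Fixing $(j,\sigma)$ at every level gives a \emph{pattern}. The event $D_n$ is a union of at most $b^n$ patterns. They all have the same probability $w_n$, and $w_n\ge q^v\rho/2$.

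Fix $i$, and let $\Lambda'$ be $\Lambda^n$ shifted by one cell in direction $e_i$. We define two events on $\Lambda^n\cup\Lambda'$:
\begin{itemize}
\item $E^+$: $D_n$ occurs in $\Lambda^n$, and $\Lambda'\setminus\Lambda^n$ is passable in direction $e_i$;
\item $E^-$: $D_n$ occurs in $\Lambda'$, and $\Lambda^n\setminus\Lambda'$ is passable in direction $-e_i$.
\end{itemize}

\begin{proposition}\label{prop:droplet}
For all $n\le N$ and all $i$, the events $D_n$ and $E^+\cup E^-$ have cost $b^{Cv(n+1)^2}$.
\end{proposition}
\begin{proof}
The event $D_0$ has cost $1$. Suppose that $D_n$ has cost $\gamma$.

\emph{Step 1: $E^+\cup E^-$ has cost $\gamma^*=b^{C(v+n)}\gamma$.} Each of $E^\pm$ is a product of two events. The Efron--Stein inequality for these two factors, Lemma \ref{lem:slab} and Lemma \ref{lem:local}(c) show that each has cost $b^{Cv}\gamma$. Also $\mu(E^\pm)\le b^nw_n$. By Lemma \ref{lem:local}(a), it suffices to prove
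\begin{equation}\label{eq:overlap}
\mu(E^+\cap E^-)\ge q^{3v}w_n/2.
\end{equation}
Let $m\le n$ be the last level at which slabs were attached along the axis $i$, with $m=0$ if there is none. Choose a pattern in $\Lambda^n$ as follows. At the levels above $m$, the trimming deletes the first row along the axis $i$. If $m\ge1$, the inner box at level $m$ is placed at the far end in direction $e_i$.

Seen from $\Lambda'$, the trimmed slabs above level $m$ are those obtained by deleting the last row. At level $m$, one slab is lost at the back and one is gained at the front. So $D_n$ occurs in $\Lambda'$ provided that the cells of $\Lambda'\setminus\Lambda^n$ are good and one cell of the new trimmed slab is fully infected. If $m=0$, we ask instead that the new slab of $\Lambda^0$ be fully infected. One more infected cell in each of $\Lambda'\setminus\Lambda^n$ and $\Lambda^n\setminus\Lambda'$ makes them passable. The Harris inequality gives \eqref{eq:overlap}.

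\emph{Step 2: $D_{n+1}$ has cost $b^4\gamma^*$.} Let $t=t_{n+1}$, fix a trimming $\sigma_0$, and sample $\omega^0$ from $\mu(\cdot\mid E_{j,\sigma})$. Move the inner box one slab at a time to placement $t$, and then back to placement $0$. At each step, resample the union of the old and new inner boxes independently of the past. The new law is $\mu$ conditioned on $D_n$ in the new box, and on the vacated slab being good and passable after the trimming $\sigma_0$.

Each configuration $\omega^r$ has law $\mu$ conditioned on a product event of probability $\mu(E_{j,\sigma})$. Before and after each step, the resampled region is in $E^+\cup E^-$. Hence
\[\mu(E_{j,\sigma})\,\E\bigl(f(\omega^r)-f(\omega^{r+1})\bigr)^2\le4\gamma^*\cD_{\Lambda^{n+1}}(f).\]
There are at most $2t$ steps. The final configuration is independent of $\omega^0$ and has law $\mu(\cdot\mid E_{0,\sigma_0})$. With $a=\mu(f\mid E_{0,\sigma_0})$ we obtain
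\[\mu\bigl(\one_{E_{j,\sigma}}(f-a)^2\bigr)\le16t^2\gamma^*\cD_{\Lambda^{n+1}}(f).\]
Sum over $(j,\sigma)$.
\end{proof}

Put $D=D_N$. This event has finite cost and contains the fully infected configuration. So each of its configurations fills $\Lambda$, which proves the last claim of Theorem \ref{thm:general}. Note also that $\mu(D)\ge q^{|\Lambda|}\ge e^{-b}$.

\subsection{Moving a droplet in infinite volume}
Index the cells by $c\in\Z^d$, with the cell $0$ equal to $\prod_i[0,T_i)$. Let $\Lambda_c$ be the translate of $\Lambda$ whose lowest cell is $c$. Call the \emph{position} $c$ free if $\Lambda_c$ is free. Let $\hat\Lambda_c$ be the union of $\Lambda_c$ and its $2d$ adjacent double slabs $S\cup S^+$. Let $O_cf$ be the average of $f$ when the spins of $\Lambda_c$ are overwritten by a sample of $\mu(\cdot\mid D)$. We write $\Theta$ for any quantity of the form $b^{Cv(N+1)^2}/\rho$.

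\begin{lemma}\label{lem:move}
Let $Q$ be a cell of a slab adjacent to $\Lambda_c$, and let $c'$ be a position adjacent to $c$. Then
\begin{align}
\mu\bigl(\one_{\{c\text{ free}\}}(O_cf(\omega\cup Q)-O_cf(\omega))^2\bigr)&\le\Theta\,\cD_{\hat\Lambda_c}(f),\label{eq:M1}\\
\mu\bigl(\one_{\{c,c'\text{ free}\}}(O_cf-O_{c'}f)^2\bigr)&\le\Theta\,\cD_{\hat\Lambda_c\cup\hat\Lambda_{c'}}(f).\label{eq:M2}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:M1}, use Jensen's inequality, the path of Lemma \ref{lem:slab}, and Lemma \ref{lem:local}(b) and (c).

For \eqref{eq:M2}, let $c'=c+e_i$ and pick cells $Q\subset\Lambda_{c'}\setminus\Lambda_c$ and $Q'\subset\Lambda_c\setminus\Lambda_{c'}$. By \eqref{eq:M1}, it suffices to compare $O_cf(\omega\cup Q)$ with $O_{c'}f(\omega\cup Q')$. These are averages of $f$ over configurations in $E^+$ and $E^-$ respectively, with the same spins outside $\Lambda_c\cup\Lambda_{c'}$. The laws of these configurations have density at most $q^{-v}/\mu(D)$. Apply Proposition \ref{prop:droplet}.
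\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Order $\Z^d$ by the value of $\sum_ix_i/T_i$, breaking ties lexicographically. Every cell $c$ with $\sum_ic_i\ge1$ is then $\succ0$. We decompose $\Delta_0f$. The increment $\Delta_xf$ is treated by translating the whole construction, cells included, by $x$.

\emph{Good squares.} For $y\in\N^2$ with $y_1\ge1$, the \emph{square} $y$ consists of the positions $(c_1,c_2,0,\dots,0)$ with $(c_1,c_2)\in b^2y+[0,b^2)^2$. Mark its rows and columns whose coordinate is a multiple of $b$. The square is \emph{good} if more than half of its marked rows, and more than half of its marked columns, consist of free positions. Distinct marked rows are independent, and so are distinct marked columns. So a square is bad with probability at most $2^{b+1}(b^{2-6d})^{b/2}\le e^{-3b}$.

Let $z_y(\omega)$ be a position on a free marked row if the square is good, and its corner otherwise. We choose it by a translation invariant rule. Two adjacent good squares share a free marked row or column. So their positions $z_y$ are joined by a path of free positions inside the two squares.

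Let $R_y$ be the union of the sets $\hat\Lambda_c$ over the square, and put $P_yf(\omega)=O_{z_y(\omega)}f(\omega)$. Let $\chi_y$ be the probability density on $R_y$ such that $\mu_{R_y}(P_yf)=\mu_{R_y}(\chi_yf)$. Then $\chi_y\le b^4e^b$.

For an edge $e=(y,y')$ put $R_e=R_y\cup R_{y'}$ and write $\chi_y-\chi_{y'}=m_e+r_e$, where $m_e$ is defined by
\[\mu_{R_e}(m_ef)=\mu_{R_e}\bigl(\one_{\{y,y'\text{ good}\}}(P_yf-P_{y'}f)\bigr).\]
Both $m_e$ and $r_e$ have mean zero. We have $\mu(|r_e|)\le4e^{-3b}$ and $|r_e|\le b^4e^b$. Using also \eqref{eq:M2} along the free path, we get
\begin{equation}\label{eq:edge}
\|r_e\|^2\le4b^4e^{-2b},\qquad\|\mu_{R_e}(m_ef)\|^2\le\Theta\,\cD_{R_e}(f).
\end{equation}

\emph{The flow.} Let $y_0=(2,0)$ and $L=\lceil e^{2b}\rceil$. Consider the P\'olya urn path started at $y_0$, as in \cite{LP}. From $y_0+(i,j)$ it steps right with probability $(i+1)/(i+j+2)$, and up otherwise. After $t$ steps it is uniform on $t+1$ points. Let $\theta(e)$ be the probability that it uses $e$ in its first $L$ steps, and let $Y$ be the set of possible endpoints. Then $\sum_e\theta(e)^2\le1+\log L\le3b$, and
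\[\sum_{e=(y,y')}\theta(e)(\chi_y-\chi_{y'})=\chi_{y_0}-\frac1{|Y|}\sum_{y\in Y}\chi_y.\]
Let $\cC$ be the event that all positions $c\in[0,b^2)^d$ with $\sum_ic_i\ge4$ are free. It depends on at most $b^{2d+1}$ sites. These are all $\succ0$, and lie in no $R_y$ with $y_1\ge2$. We have
\begin{equation}\label{eq:split}
1=\one_{\cC^c}+\one_\cC\chi_{y_0}-\one_\cC\sum_e\theta(e)m_e-\one_\cC\sum_e\theta(e)r_e-\frac{\one_\cC}{|Y|}\sum_{y\in Y}(\chi_y-1).
\end{equation}
Translate by $x$, multiply by $f$, apply $\Delta_x$, and sum the squared norms over $x$. We bound the five resulting terms.

\emph{The error terms.} By Lemma \ref{lem:bessel}(i), the first term is at most $2b^{4d+1}b^{-6d}\var f$. By Cauchy--Schwarz, Lemma \ref{lem:bessel}(ii) and \eqref{eq:edge}, the fourth is at most $b^Ce^{-2b}\var f$. In the same way, the fifth is at most $b^Ce^bL^{-1}\var f$. All three are $o(1)\var f$.

\emph{The third term.} Each $m_e$ is a translate of one of two functions $m$, according to the direction of $e$. For a translate $m_w$, let $f^w$ be the average of $m_wf$ over the corresponding translate of $R_e$. If $m_w$ appears in the decomposition at $x$, then $\Delta_x(\one_{\cC_x}m_wf)=\Delta_x(\one_{\cC_x}f^w)$. By Cauchy--Schwarz, Lemma \ref{lem:bessel}(i) and \eqref{eq:edge}, the third term is at most
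\[3b\sum_{m,w}\sum_x\|\Delta_x(\one_{\cC_x}f^w)\|^2\le b^C\sum_{m,w}\|f^w\|^2\le\Theta\,\cD(f).\]
Thus an edge is not charged separately for each of the many sites that use it.

\emph{The second term.} Let $\cG$ be the event that the squares $(1,0)$ and $y_0$ are good. Then
\[\Delta_0(\one_\cC\chi_{y_0}f)=\Delta_0(\one_{\cC\cap\cG}P_{y_0}f)+\Delta_0(r_0f),\]
where $r_0$ is a local density with $\|r_0\|^2\le2b^4e^{-2b}$. By Lemma \ref{lem:bessel}(i), $r_0$ contributes $o(1)\var f$. Let $u$ be the gradient of $f$ at the origin. We have
\[\|\Delta_0(\one_{\cC\cap\cG}P_{y_0}f)\|^2\le q(1-q)\,\mu\bigl(\one_{\cC\cap\cG}(P_{y_0}u)^2\bigr).\]
Let $K$ be the union of the cells $c\in\N^d$ with $\sum_ic_i\le3$, and let $K'$ be the union of those with $\sum_ic_i=3$. On $\cC\cap\cG$, a path of free positions leads from $z_{y_0}$ to the positions $c+e_1$, for all cells $c$ of $K'$. Move along this path by \eqref{eq:M2}, and infect the cells of $K'$ one at a time by \eqref{eq:M1}, applying both to $u$. Free positions stay free, and the added infections change the density by a factor at most $q^{-Cv}$.

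In this way $P_{y_0}u(\omega)$ is replaced by $O_cu(\omega\cup K')$, for a position $c$ with $\Lambda_c\cap K=\emptyset$. The squared error is at most $\Theta\cD_R(u)$, for a region $R\succ0$ with $|R|\le b^C$. Moreover $q(1-q)\cD_R(u)\le2\cD_R(f)$.

Finally, $K'$ infects all of $K$, because each site can be infected by its neighbours in the positive directions. So the two configurations defining $u(\omega\cup K')$ are joined by a legal path in $K$. Lemma \ref{lem:local}(b) gives
\[\mu\bigl((O_cu(\omega\cup K'))^2\bigr)\le\mu(D)^{-1}b^{Cv}\cD_K(f).\]
After summing over $x$, the second term is at most $\Theta\cD(f)+o(1)\var f$.

Altogether $\var f\le\Theta\cD(f)+o(1)\var f$, and the theorem follows.
\end{proof}

\section{Application to the FA-$k$f and GG models}\label{sec:main}
\subsection{Known results}
Put $\beta=\log(1/q)$ and, for FA-$k$f, $\alpha=1/(d-k+1)$. Let $\lambda(d,k)$ be the constant defined in \cite[(3)]{BBM}. We use the following facts.
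\begin{enumerate}[(K1)]
\item For FA-$k$f, $L_c=\exp_{(k-1)}((\lambda(d,k)+o(1))q^{-\alpha})$, and $T_c$ is bounded below by an expression of the same form (\cite{BBDM}; see \cite[Section 1.1]{HMT}). For GG, $\log L_c\sim\beta^2/(12q)$ \cite{DE} and $T_c\ge L_c^c$ \cite{BDMS}.
\item $cT_c\le\E_\mu(\tau_0)\le\trel/q$ (\cite[Lemma 4.3]{MT} and \cite[Theorem 4.7]{CMRT}).
\item For FA-2f, $\E_\mu(\tau_0)\ge L_c^{d-o(1)}$ \cite{HMT}.
\item For $2\le k'\le d'$ there is a length $L'=\exp_{(k'-1)}(O(q^{-1/(d'-k'+1)}))$ with the following property. For $n\ge L'$, the $k'$-neighbour process fills $[n]^{d'}$ with probability at least $1-e^{-n/L'}$ (\cite[Lemma 4.1]{CM}, as quoted in \cite{MT}).
\item Let $k\ge3$, $\delta>0$ and $n=\lceil\exp_{(k-2)}((\lambda(d,k)+\delta)q^{-\alpha})\rceil$. Run bootstrap percolation on $[n]^{d-1}\times[2]$, with threshold $k-1$ in the first layer and $k$ in the second. Then the first layer is filled with probability tending to one \cite[Theorem 5]{BBM}.
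\item $\lambda(d,2)=\int_0^\infty g_1(z^{d-1})\,dz$ for a decreasing function $g_1$ with the following property. Among $n$ disjoint sets of $a$ sites, no two consecutive ones are free of infections with probability at least $e^{-ng_1(qa)}$ (\cite{Ho}, \cite[Lemma 6]{BBM}).
\end{enumerate}

\subsection{Main result}
\begin{theorem}\label{thm:main}
As $q\to0$, the following hold.
\begin{enumerate}[(a)]
\item For FA-2f with $d\ge2$, for FA-3f with $d\ge3$, and for GG with $d=2$,
\[\frac{\log\trel}{\log L_c}\to d,\qquad\frac{\log\E_\mu(\tau_0)}{\log L_c}\to d.\]
In particular, for GG both logarithms are asymptotic to $\log^2(1/q)/(6q)$.
\item For FA-$k$f with $3\le k\le d$, both $\trel$ and $\E_\mu(\tau_0)$ equal
\[\exp_{(k-1)}\Bigl(\frac{\lambda(d,k)+o(1)}{q^{1/(d-k+1)}}\Bigr).\]
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Reader's guide and notation}
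By (K2), it suffices to bound $\trel$ from above and $\E_\mu(\tau_0)$ from below. Part I gives the upper bounds for all models except FA-3f. Part II gives the corresponding lower bounds. Part III proves (a) for FA-3f, which by (K1) also gives (b) for $k=3$.

Throughout, $\delta>0$ is a small constant which tends to zero after $q$. Side lengths are rounded up to whole cells when necessary. We put $\psi(z)=-\log(1-e^{-z})$.

\subsection{Part I: upper bounds}
\subsubsection{FA-2f}
Take cubic cells of side $T=\lceil\beta\rceil$ and declare every cell good. Property (S) holds, since on an infected layer one infected neighbour suffices. A slab is passable if its last layer contains an infection and no two consecutive layers are free of infections. For a cross-section of $a$ sites, (K6) and the Harris inequality bound the probability of this from below by $\exp(-Tg_1(qa)-\psi(qa))$.

Go through the cubes of $a_j$ cells per side, where $a_0=2$ and $a_{j+1}=\lceil(1+\delta)a_j\rceil$, lengthening one side at a time. Stop when $a_j\ge q^{-2}$. If $a_j\ge1/\delta$, then $a_{j+1}\le(1+4\delta)(a_j-1)$. Hence
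\begin{align*}
\log\frac1\rho&\le d\int_0^\infty\Bigl(g_1+\frac\psi T\Bigr)\Bigl(q\Bigl(\frac x{1+4\delta}\Bigr)^{d-1}\Bigr)dx+O_\delta(\beta^2)\\
&=\frac{(1+4\delta)\,d\,\lambda(d,2)+o(1)}{q^{1/(d-1)}}.
\end{align*}
The last box fails to be free with probability at most $2dTe^{-1/q}$. The quantities $v$, $N$ and $\log b$ are polynomial in $\beta$. Theorem \ref{thm:general} gives $\trel\le L_c^{d+o(1)}$.

\subsubsection{GG}
Take $T_1=\lceil q^{-2/3}\rceil$ and $T_2=1$, and declare every cell good. Property (S) is immediate from the rule. A slab directed vertically is a row, and it is passable if it contains two adjacent infected sites. A slab directed horizontally is passable if its last column contains an infection and no three consecutive columns are free of infections.

Let $1/\delta$ be an integer. For $1\le j\le1/\delta$, put $x_j=q^{-1-j\delta}$ and $y_j=j\delta\beta/(3q)+1$. Starting from $2\times2$ cells, increase the height to $y_1$, then the width to $x_1$, then the height to $y_2$, and so on. The contributions to $\log(1/\rho)$ are as follows.
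\begin{itemize}
\item Reaching height $y_1$ contributes at most $2\beta y_1\le\delta\beta^2/q$.
\item At trimmed height $y_j-1$, a column is free of infections with probability at most $q^{j\delta/3}$. By the Harris inequality, reaching width $x_j$ contributes at most $C(x_jq^{j\delta}+x_jq^{j\delta/3}/T_1)\le C/q$.
\item At width $x_j$, a trimmed row is passable with probability at least $cq^{1-j\delta}$. So going from $y_j$ to $y_{j+1}$ contributes at most $(1+o(1))\delta(1-j\delta)\beta^2/(3q)$.
\end{itemize}
The width is now $q^{-2}$. Increase the height to $\beta^{3/2}/q$, which contributes $O(\beta^{3/2}/q)$. Then increase the width to $q^{-3}$, which contributes $o(1)$. Altogether $\log(1/\rho)\le(1/6+\delta+o(1))\beta^2/q$.

The last box is free except with probability $e^{-c\beta^{3/2}}$. Also $v(N+1)^2\log b=O_\delta(q^{-2/3}\beta)$. Theorem \ref{thm:general} gives $\trel\le L_c^{2+o(1)}$.

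\subsubsection{FA-$k$f with $k\ge4$}
Take cubic cells whose side $n$ is given by (K5). A cell is good if each of its axis-parallel $(d-2)$-dimensional sections is filled by the $(k-2)$-neighbour process inside that section. Then (S) holds: we fill $Q'$ section by section, and each site has two infected neighbours outside its section. By (K4), a cell is bad with probability at most $e^{-n^{1/3}}$.

Take $N=0$ and $\Lambda=[0,n^2)^d$. By (K5), each of the $n^{d-1}$ cells of an adjacent slab $S$ primes a given layer in $S\cup S^+$ with probability at least $1/2$, independently. So $\Lambda$ is free except with probability $e^{-n^{1/4}}$. Theorem \ref{thm:general} gives $\trel\le\exp(n^{2d+1})$. Since $k-2\ge2$, this is at most $\exp_{(k-1)}((\lambda(d,k)+2\delta)q^{-\alpha})$.

\subsection{Part II: lower bounds}
For FA-2f the lower bound is (K3). For $k\ge4$ it follows from (K1) and (K2). For the remaining models we use a variant of \cite[Proposition 2.1]{HMT}.

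Let $V=[-n,n]^d$. Let $\cP_n$ be the event that a path of neighbouring sites of $[A\cap V]\setminus A$ joins the origin to the complement of $[4-n,n-4]^d$.

\begin{lemma}\label{lem:lower}
If $T_c>|V|+1$, then $\E_\mu(\tau_0)\ge c/(|V|\mu(\cP_n))$.
\end{lemma}
\begin{proof}
The event $E=\{0\in[A\cap V]\}$ has probability at most $1/2$, and it holds at time $\tau_0$. A legal flip at $x$ can change $[A\cap V]$ only if $x$ has a neighbour outside $V$. Suppose that such an $x\in A$ is pivotal for $E$. Then the set $[A\cap V]\setminus[(A\cap V)\setminus\{x\}]$ contains the origin. Each of its sites other than $x$ lies outside $A$ and has a neighbour in the set that was infected earlier. So $\cP_n$ occurs. By stationarity, $\mathbb P_\mu(\tau_0\le t)\le1/2+t|V|\mu(\cP_n)$.
\end{proof}

Consider GG, and take $n=\lceil q^{-5}\rceil$. Fix $A\in\cP_n$ with its path, and let $A'$ be an independent set of density $\delta q$. Start from a rectangle of width $2$ and height $\lceil\delta\beta/q\rceil$ containing the origin, and enlarge it as we follow the path.
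\begin{itemize}
\item When the path exits horizontally, add the one or two columns needed to include the new site.
\item When it exits vertically, first add two columns on each side, and then add the new row.
\end{itemize}
Stop when the height reaches $\beta^{3/2}/q$ or the width reaches $q^{-4}$.

Suppose that $A'$ contains the initial rectangle and meets each column added at a vertical exit. Then all these rectangles lie in the closure of $A\cup A'$. At a horizontal exit, the new site of the path triggers the new columns. At a vertical exit, the new site is not in $A$, so its row contains another site of $[A\cap V]$ within distance two. This pair triggers the row.

With high probability, $A'$ meets every vertical segment of length $\beta^{3/2}/q$ in $[-2n,2n]^2$, and has two adjacent sites in every horizontal segment of length $q^{-4}$. The last rectangle then grows to contain a square of side $q^{-4}$.

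Let $\mathcal Q$ be the event that the closure inside $[-2n,2n]^2$ contains such a square, and put $q'=(1+\delta)q$. Each of the at most $4\beta^{3/2}/q$ columns meets $A'$ with probability at least $1/2$. The Harris inequality for $A'$ therefore gives
\[\mu_{q'}(\mathcal Q)\ge e^{-4\delta\beta^2/q}\mu(\cP_n).\]
Now consider the torus of side $L_c(q')-1$ at density $q'$. With high probability, each axis-parallel segment of length $q^{-4}$ contains two adjacent infections. In that case any infected square of side $q^{-4}$ invades the torus. Since the torus is filled with probability less than $1/2$, we get $\mu_{q'}(\mathcal Q)\le Cn^2L_c(q')^{-2}$. Lemma \ref{lem:lower} and (K1) give $\E_\mu(\tau_0)\ge L_c^{2-o(1)}$.

\subsection{Part III: FA-3f}
We define a growth cost $I$ and show that $\log\trel$, $\log\E_\mu(\tau_0)$ and $d\log L_c$ are all close to $I$. We never need its value. Boxes are now arbitrary unless cells are mentioned. We describe growth along $e_d$, called vertical. The other axes are symmetric. Recall that $\alpha=1/(d-2)\le1$, and put
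\[h=\lceil q^{-3}\rceil,\qquad s=h^3,\qquad T=h^6.\]

\subsubsection{Nuclei and defects}
Call a set \emph{connected} if it is connected by steps of $\ell^1$-length at most two.

We use the merging process of Aizenman and Lebowitz \cite{AL}. Start from the singletons of $A$, and repeatedly merge two sets whose closures are within distance two. All closures stay connected, and at the end they are the components of $[A]$. Each side of a merged bounding box is at most one more than the sum of the two old sides. This remains true between two horizontal walls, provided that no site is adjacent to both.

A site $x$ is an \emph{upward nucleus} if the following holds. In the box $B_x=x+[-3s,3s]^{d-1}\times[0,3h]$, with a wall beneath it, the closure contains a horizontal segment of $h$ sites through $x$. Downward nuclei are defined by reflection. For $F\subset\Z^{d-1}$, we say that layer $z$ \emph{has a nucleus in $F$} if $F\times\{z\}$ contains one. Let $\nu$ be the probability that a layer has an upward nucleus in a given cube of side $s$, and put
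\[\ell=s\,\nu^{-1/(d-1)}.\]

A \emph{defect} is a connected set $Y$ with the following properties.
\begin{itemize}
\item It is the closure of a subset of $A$, formed with at most one wall, placed directly below or above its bounding box.
\item Its height is at most $2h$, and its horizontal sides are at most $2s$.
\item Either its height is at least $h$, or it has a side at least $s$ and contains no segment of $h$ sites in the layer next to the wall.
\end{itemize}
The next lemma is proved in the appendix. We write $n(F)$ for the number of cubes of the grid of mesh $s$ that meet $F$.

\begin{lemma}\label{lem:nuclei}
\begin{enumerate}[(a)]
\item $cq^{-\alpha}\le\log\ell\le Cq^{-\alpha}$.
\item Let $X$ be the number of layers in $[1,t]$ with an upward nucleus in $F$. For each fixed $\theta>0$ and small $q$, $\mu(e^{\theta X})\le\exp(C_\theta\,\nu\,n(F)(t+h))$.
\item Let $F$ be a box with sides at most $\ell^2$. The probability that some defect lying over $F$ has its lowest layer among $h$ given layers is at most $q^{ch}$.
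\end{enumerate}
\end{lemma}

\subsubsection{The growth cost}
For a box $F\subset\Z^{d-1}$, let $\pi_t(F)$ be the probability that each of the layers $1,\dots,t$ has an upward nucleus in $F$. The Harris inequality and independence give $\pi_{t+t'+3h}\le\pi_t\pi_{t'}\le\pi_{t+t'}$. So $g(F)=-\lim_t t^{-1}\log\pi_t(F)$ exists, is decreasing in $F$, and satisfies
\begin{equation}\label{eq:g}
e^{-(t+3h)g(F)}\le\pi_t(F)\le e^{-tg(F)}.
\end{equation}
Cubes of side $s$ at distance $7s$ from each other are independent. Hence, if all sides of $F$ are at least $s$,
\begin{equation}\label{eq:gupper}
g(F)\le-\log\pi_1(F)\le\psi\bigl(c_0|F|/\ell^{d-1}\bigr)
\end{equation}
for a constant $c_0>0$. By Lemma \ref{lem:nuclei}(b) with $\theta=2$, we have $g(F)\ge1$ if all sides of $F$ are at most $c\ell$.

Given $\delta$, choose constants $K\ge\max(1,\psi(c_0\delta^{d-1}))$, then $M$ large in terms of $\delta$, and put $\eta=\delta/M$. For a vector $a$ of side lengths, let $F_i(a)$ be the cross-section perpendicular to $e_i$, and put
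\[\hat g_i(a)=\bigl(\min(g(F_i(a)),K)-\eta\bigr)_+.\]
A \emph{route} starts at $(1,\dots,1)$ and makes steps $a\to a+e_i$, each at price $\hat g_i(a)$. Let $\Phi(a)$ be the least price of a route ending at a vector that is coordinatewise at least $a$. Since $\hat g_i$ is decreasing, concatenating routes gives
\begin{align}
\Phi(a)&\le\Phi(a')+\textstyle\sum_i(a_i-a'_i)\hat g_i(a')&&\text{if }a'\le a,\label{eq:Phi1}\\
\Phi(a)&\le\Phi(a')+\Phi(a'')+2dK&&\text{if }a\le a'+a''+(1,\dots,1).\label{eq:Phi2}
\end{align}
Let $I$ be the least price of a route along which some side reaches $M\ell$. The two bounds on $g$ give $c\ell\le I\le C\ell$, with constants independent of $\delta$.

\subsubsection{Upper bounds on $\trel$ and $L_c$}
Take cubic cells of side $T$. A cell is good if each of its axis-parallel segments of $\lfloor h/2\rfloor$ sites contains an infection. This fails with probability at most $e^{-cq^{-2}}$.

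Above an infected layer and next to an infected segment, a parallel segment is filled as soon as it contains an infection. This gives (S). It also shows that an infected segment of $h$ sites spreads over its layer in a window of good cells. So a layer is primed if it contains a nucleus $x$ whose box $B_x$ lies in the region under consideration.

Take a trimmed slab, and let $F^-$ be its cross-section shrunk by $3s$ on each side. The slab is passable if its cells are good, its first $T-3h$ layers have nuclei in $F^-$, and each remaining layer contains a prescribed infected segment of $h$ sites. By \eqref{eq:g} and the Harris inequality, its probability $p$ of being passable satisfies
\[-\log p\le Tg(F^-)+3h^2\beta+1\le T\bigl(g(F^-)+q^3\bigr).\]
So each layer contributes at most $g(F^-)+q^3$ to $\log(1/\rho)$.

Cut an optimal route for $I$ at points $a^0,a^1,\dots$ into $O_\delta(1)$ pieces, each of at most $\delta\ell$ steps. We build the boxes of Theorem \ref{thm:general} in four stages, always lengthening one side at a time.
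\begin{enumerate}
\item Starting from side $2T$, double the sides until they reach $2\delta\ell+1$. By \eqref{eq:gupper}, this contributes $O(\delta\log(1/\delta))\ell$.
\item Go through the boxes with sides $a^j_i+2\delta\ell$. During the $j$-th piece, $F^-$ contains a cube of side $\delta\ell$ and the corresponding cross-section of $a^{j+1}$. So $g(F^-)\le\hat g_i(a)+\eta$ for every $a$ in this piece. This stage contributes at most $I+dM\eta\ell+o(\ell)$.
\item One side is now at least $M\ell$. Bring the others to $M\ell$. This contributes at most $dM\ell\,\psi(cM\delta^{d-2})\le\delta\ell$, since $M$ is large.
\item Double the sides until they reach $\ell/q$. This contributes at most $C\ell\int_{M/2}^\infty\psi(cz^{d-1})\,dz\le\delta\ell$.
\end{enumerate}
The terms $q^3$ add up to $o(\ell)$. Hence
\begin{equation}\label{eq:rho}
\log(1/\rho)\le I+O(\delta\log(1/\delta))\ell.
\end{equation}
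The final box $\Lambda$ is free except with probability $e^{-cq^{-2}}$, whereas $\log b=O(1/q)$. The quantities $v$ and $N$ are polynomial in $1/q$. Theorem \ref{thm:general} gives
\begin{equation}\label{eq:trelup}
\log\trel\le\log(1/\rho)+o(\ell).
\end{equation}

We turn to $L_c$. By (K4), choose $n=\exp(O(q^{-\alpha}))$, with $n\ge\ell^3$, such that the two-neighbour process fills $[n]^{d-1}$ except with probability $e^{-\ell^2}$. Consider a box of side $3n$ centred on $\Lambda$. With high probability, every segment of $h$ sites in it contains an infection, and every $(d-1)$-dimensional cube of side $\ell/(2q)$ in it contains nuclei of both orientations. In that case a filled $\Lambda$ grows to a cube of side $n$. By the Harris inequality, this box produces such a cube with probability at least $q^v\rho/4$.

On a torus of side $e^{O(\ell)}$, with high probability every $(d-1)$-dimensional cube of side $n$ is filled by its own two-neighbour process. Then any infected cube of side $n$ invades the torus. Therefore
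\begin{equation}\label{eq:Lup}
d\log L_c\le\log(1/\rho)+o(\ell).
\end{equation}

\subsubsection{The cost of growing a box}
A \emph{strip} is a box $F\times[1,t]$. It is \emph{crossed} if its closure, with walls below and above it, contains a connected set that comes within distance two of both walls. Strips with $t<10h$ count as crossed by convention. A range of consecutive layers of a crossed strip is crossed.

\begin{lemma}\label{lem:cross}
Suppose that $F\times[1,t]$ is crossed, contains no defect, and has $t\ge10h$. Then for some $0\le z\le t-10h$, the layers $1,\dots,z$ have upward nuclei in $F$, and the layers $z+10h+1,\dots,t$ have downward nuclei in $F$.
\end{lemma}
\begin{proof}
Remove the longest initial run of layers with upward nuclei, and the longest final run of layers with downward nuclei. Suppose that at least $10h$ layers remain. They form a crossed strip. Run the merging process between its walls, and stop when some closure has height at least $h$ or a side at least $s$.

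This closure has height at most $2h$ and sides at most $2s$, so it touches at most one wall. It is not a defect. Hence it contains a segment of $h$ sites next to a wall. The sites of this segment are nuclei, which contradicts the maximality of the runs.
\end{proof}

For boxes $R'\subset R$, the set $R\setminus R'$ is covered by $2d$ strips. They lie beyond the faces of $R'$ and have the full cross-section of $R$. Let $\cG(R',R)$ be the event that all of them are crossed. It depends only on $R\setminus R'$.

\begin{lemma}\label{lem:grow}
There is $\zeta=\zeta(\delta)>0$ with the following property. Let $R'\subset R$ have side vectors $a'\le a$, with all sides at most $3M\ell$ and $|a|_1-|a'|_1\le\zeta\ell$. Then, uniformly in $R'$ and $R$,
\[\mu(\cG(R',R))\le\exp\Bigl(-\sum_i(a_i-a_i')\hat g_i(a')+o(\ell)\Bigr).\]
\end{lemma}
\begin{proof}
Discard the strips in the directions $i$ with $\hat g_i(a')=0$. Let $t$ be the total thickness of the others. We may assume $t\ge\sqrt\ell$.

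The \emph{core} of a strip is the corresponding cross-section of $R'$, shrunk by $3s$ on each side. The \emph{rim} is the rest of the cross-section of $R$. We have $\nu\,n(\text{rim})\le C_M\zeta+o(1)$. Cut each strip into \emph{bands} of $h$ layers. A band is \emph{bad} if it contains the lowest layer of a defect lying in the strip.

Let $\varepsilon>0$ be a small constant, to be chosen below. We first claim that, except with probability $e^{-Kt}$,
\begin{enumerate}[(i)]
\item at most $\varepsilon t$ layers have a nucleus in the rim;
\item at most $\varepsilon t/h$ bands are bad.
\end{enumerate}
For (i), apply Lemma \ref{lem:nuclei}(b) with $\theta$ a large multiple of $K/\varepsilon$, and then choose $\zeta$ small. For (ii), bands of one strip whose indices differ by at least four are independent. So Lemma \ref{lem:nuclei}(c) bounds the failure probability by $2^{t/h+2d}q^{c\varepsilon t}$.

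Assume (i), (ii) and $\cG(R',R)$. Apply Lemma \ref{lem:cross} to each stretch between bad bands that has at least $10h$ layers. We obtain $O(\varepsilon t/h)$ runs of layers, each directed up or down, which cover all but $12\varepsilon t$ layers. Apart from at most $\varepsilon t$ exceptional layers, every layer of a run has a nucleus in the core, directed as the run.

Since $\log t=o(h)$, the runs can be chosen in $e^{o(t)}$ ways. The exceptional layers can be chosen in at most $e^{C\varepsilon\log(1/\varepsilon)t}$ ways. For a fixed choice, distinct runs depend on disjoint sets of sites. Within a strip this follows from the gaps of $10h$ layers. For different strips it holds because the boxes $B_x$ stay over a face of $R'$.

Consider a run of $r$ layers, $j$ of them exceptional, in direction $i$ and with core $F$. Put $g^*=\min(g(F_i(a')),K)$, and let $C_{K+1}$ be the constant of Lemma \ref{lem:nuclei}(b). There are two cases.
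\begin{itemize}
\item If $C_{K+1}\nu\,n(F)\le1$, that lemma bounds the probability of the run by $\exp(-(K+1)(r-j)+r+h)$.
\item Otherwise all sides of $F$ exceed $s$, and \eqref{eq:gupper} gives $\pi_1(F)\ge e^{-C'}$ with $C'=C'(K)$. By the Harris inequality and \eqref{eq:g}, the probability of the run is at most $\pi_r(F)\pi_1(F)^{-j}\le\exp(-rg(F)+C'j)$.
\end{itemize}
In both cases it is at most $\exp(-rg^*+C''j+h)$, with $C''=C''(K)$. Multiply over the runs and sum over the choices. The total error in the exponent is $O_K(\varepsilon\log(1/\varepsilon))t$. We choose $\varepsilon$ so that this is at most $\eta t$.
\end{proof}

Let $\cS(R)$ be the increasing event that $R$ is the bounding box of a connected closure of a subset of $A\cap R$. It implies $\cG(R',R)$ for every $R'\subset R$.

\begin{proposition}\label{prop:span}
Uniformly over boxes $R$ with side vector $a$ and sides at most $3M\ell$,
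\[\mu(\cS(R))\le e^{-\Phi(a)+o(\ell)}.\]
\end{proposition}
\begin{proof}
We use induction on $\lfloor(|a|_1-d)/(\zeta\ell)\rfloor$, which is bounded in terms of $\delta$. If it is zero, apply Lemma \ref{lem:grow} with $R'$ a single site, and then \eqref{eq:Phi1}.

Otherwise, descend the tree of the merging process that produces $R$. At each step follow the child whose bounding box has the larger sum of sides. Let $R_1$ be the first box whose sum of sides is at most $|a|_1-\zeta\ell$. Let $R_2$ be its sibling and $R_0$ its parent. Then $\cS(R_1)$ and $\cS(R_2)$ occur disjointly inside $R_0$, and $\cG(R_0,R)$ occurs. The van den Berg--Kesten inequality gives
\[\mu(\cS(R))\le\sum_{R_0,R_1,R_2}\mu(\cS(R_1))\,\mu(\cS(R_2))\,\mu(\cG(R_0,R)).\]
The sum has $\ell^{O(1)}$ terms. The induction hypothesis applies to $R_1$ and $R_2$, and Lemma \ref{lem:grow} applies to $(R_0,R)$. We conclude by \eqref{eq:Phi1} and \eqref{eq:Phi2}.
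\end{proof}

\subsubsection{Conclusion}
Suppose that a closure has a component with a side at least $M\ell$. The merging process then gives a box $R$ for which $\cS(R)$ occurs, with longest side between $M\ell$ and $3M\ell$. By Proposition \ref{prop:span}, this has probability at most $e^{-I+o(\ell)}$ for each such box.

By (K1), both $L_c$ and $T_c$ exceed every power of $\ell$. A union bound on the torus of side $L_c$ gives
\[d\log L_c\ge I-o(\ell).\]
Lemma \ref{lem:lower} with $n=\lceil M\ell\rceil+4$ gives
\[\log\E_\mu(\tau_0)\ge I-o(\ell).\]
Combine these with \eqref{eq:rho}--\eqref{eq:Lup} and (K2). Each of $\log\trel$, $\log\E_\mu(\tau_0)$ and $d\log L_c$ equals $I+O(\delta\log(1/\delta))\ell$. Since $I\ge c\ell$, letting $\delta\to0$ completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
Theorem \ref{thm:general} applies to every $k$. What we lack for \eqref{eq:goal} when $k\ge4$ is an analogue of Lemma \ref{lem:nuclei}. Its proof uses the fact that, for $k=3$, the closure in a layer lying on a wall is a union of boxes. This fails for $k\ge4$.
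\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:nuclei}}
Write $[X]_2$ for the two-neighbour closure. We recall some facts from \cite{AL}, valid in every dimension. The set $[X]_2$ is a union of boxes at mutual $\ell^1$-distance at least three. Each of them is \emph{internally filled}, that is, it is the closure of the points of $X$ it contains. An internally filled box with a side at least $t$ contains one whose longest side lies in $[t,2t+1]$. The latter has no two consecutive empty slices, and it contains more than $t/2$ points of $X$. In particular:
\begin{equation}\label{eq:sparse}
\parbox{0.82\textwidth}{if every cube of side $4J+3$ contains at most $J$ points of $X$, then all boxes of $[X]_2$ have sides at most $2J$.}
\end{equation}

We also need a projection property. Let $Y$ be the three-neighbour closure of a set $A'$ above a wall. Its first layer is closed under the two-neighbour rule in $\Z^{d-1}$, so it is a union of such boxes. Let $R$ be one of them. We claim that
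\begin{equation}\label{eq:proj}
R=[X]_2,\quad\text{where $X$ is the projection of }A'\cap(R\times\{1,2\}).
\end{equation}
If $y\notin R$ is adjacent to $R$, then $(y,1)\notin Y$. Also $(y,2)\notin Y$, since otherwise $(y,1)$ would have three infected neighbours. So $R\times\{1,2\}$ has no infected horizontal neighbour outside itself. Consider the first infected site of $R\times\{1,2\}$ whose projection is not in $[X]_2$. At most one of its vertical neighbours was infected before it. So two of its horizontal neighbours were, and they project into $[X]_2$. This is a contradiction, which proves \eqref{eq:proj}.

\emph{Proof of (a).} A nucleus is present if the infections of one layer fill $[h]^{d-1}$ under the two-neighbour rule. Growing a cube one face at a time gives
\[\nu\ge q\prod_{j\ge1}\bigl(1-(1-q)^{j^{d-2}}\bigr)^{d-1}\ge e^{-Cq^{-\alpha}}.\]
Conversely, by \eqref{eq:proj}, a nucleus in layer $z$ forces the projection of the layers $z$ and $z+1$ to fill internally a nearby box with a side at least $h$. That box contains an internally filled one with longest side in $[t,2t+1]$, where $t=\lceil cq^{-\alpha}\rceil$. For small $c$, this has probability at most
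\[\hat\nu:=s^{C}(Cqt^{d-2})^{\lfloor t/2\rfloor}\le e^{-c'q^{-\alpha}}.\]
Hence $\nu\le\hat\nu$, and (a) follows.

\emph{Proof of (b).} Consider a block formed by one grid cube and $h$ consecutive layers. Let $X'$ count its layers that have a nucleus. Then $\mu(X')=h\nu$. The projection events just used are independent for layers of equal parity. So $\mu(X'\ge j)\le h^j\hat\nu^{j/2}$.

Fix $\theta'>0$. By the bounds in (a), the last quantity is at most $\nu^2e^{-(\theta'+1)j}$ for all $j$ above some constant and all small $q$. Therefore $\mu(e^{\theta'X'})\le1+C_{\theta'}h\nu$.

There are $n(F)\lceil t/h\rceil$ blocks. They split into a bounded number of classes, each consisting of independent blocks. H\"older's inequality over the classes gives (b).

\emph{Proof of (c).} Put $J=10d+2$, $J'=J(4J+1)^d$ and $u=10J'$. Call a region \emph{crowded} if more than $J$ of its infected sites lie in a cube of side $u$. A region of at most $(2s)^d$ sites is crowded with probability at most $q$.

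We show that the bounding box of a defect $Y$ contains at least $h/(2u)$ disjoint crowded regions, at locations determined by that box. There are only $e^{O(1/q)}$ possible bounding boxes, so (c) follows.

Suppose first that $Y$ has height at least $h$. Let $\Sigma$ consist of $u$ consecutive layers of its bounding box. Each site of $\Sigma$ has at most one neighbour above or below $\Sigma$. So $Y\cap\Sigma\subset[A\cap\Sigma]_2$. Since $Y$ crosses $\Sigma$, \eqref{eq:sparse} shows that $\Sigma$ is crowded. There are $\lfloor h/u\rfloor$ disjoint choices of $\Sigma$.

Suppose next that $Y$ has a horizontal side at least $s$, and no segment of $h$ sites next to the wall. Cut its bounding box, perpendicularly to that side, into at least $h$ pieces of thickness $5h$. Assume that some piece is not crowded. Let $\Sigma$ be its middle part, of thickness $u$.

Let $Y_1$ be the part of $Y$ in the layer next to the wall, with $Y_1=\emptyset$ if there is no wall. Every box of $Y_1$ that meets $\Sigma$ has sides less than $h$, so it lies in the piece. By \eqref{eq:proj} and \eqref{eq:sparse}, it has sides at most $2J$, and each of its sites is within $\ell^\infty$-distance $2J$ of an infected site of the piece. Hence $X=(A\cup Y_1)\cap\Sigma$ has at most $J'$ points in each cube of side $u/2$.

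Every site of $(Y\cap\Sigma)\setminus X$ was infected with the help of at least two neighbours in $\Sigma$. So $Y\cap\Sigma\subset[X]_2$. By \eqref{eq:sparse}, the boxes of $[X]_2$ have sides at most $2J'<u-2$. Then $Y$ cannot cross $\Sigma$, a contradiction. So every piece is crowded.\qed

\end{document}
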